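\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\relint}{relint}

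\begin{document}

\title[Tropical surfaces and tropical ideals]{Tropical Surfaces Satisfying the Hodge Index Theorem are Varieties of Tropical Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maclagan and Rinc\'on proved that the top-dimensional part of the variety of a tropical ideal is balanced. We prove a converse in dimension two. A balanced surface in $\RR^n$, $n\ge3$, whose stars satisfy the Hodge index theorem is the variety of a tropical ideal after doubling its weights. No doubling is needed for fans or smooth surfaces, so every tropical plane occurs. The hypothesis is sharp in the following sense: an irreducible two-dimensional fan satisfies the Hodge index theorem if and only if it and all its iterated modifications are varieties of tropical ideals. The ideals are built from a Bogomolov inequality for equivariant sheaves.
\end{abstract}

\maketitle

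\section{Introduction}

Tropical ideals were introduced by Maclagan and Rinc\'on \cite{MR18} to serve as the equations of a scheme theory internal to tropical geometry. The main theorem of \cite{MR22} says that the top-dimensional cells of the variety of a tropical ideal, with their multiplicities, form a balanced polyhedral complex. This paper concerns how close that theorem comes to describing these varieties.

Draisma and Rinc\'on \cite[Question 1.1]{DR} asked which pure balanced complexes occur. Their study of Bergman fans suggested that tropical ideals are rigid in the way that algebraic varieties are; see also \cite{And} and Remark~\ref{r:linear}. We show that for surfaces the opposite is true. Balancing and one local numerical condition suffice, and no realizability over a field is needed.

We first fix terminology. Let $\Rbar=(\RR\cup\{\infty\},\min,+)$, and write $f_a$ for the coefficient of $x^a$ in a tropical Laurent polynomial $f$. Inequalities between polynomials are coefficientwise.

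\begin{definition}[\cite{MR18}]
An ideal $I\subseteq\Rbar[x_1^{\pm1},\dots,x_n^{\pm1}]$ is a \emph{tropical ideal} if, whenever $f,g\in I$ and $f_c=g_c<\infty$, there is $h\in I$ with $h_c=\infty$, $h\ge f\oplus g$, and $h_a=\min(f_a,g_a)$ for every $a$ with $f_a\neq g_a$.
\end{definition}

The variety $V(I)$ is the set of $w\in\RR^n$ for which $\inn_w(I)$ contains no monomial. The multiplicity of a maximal cell $\sigma$ is the largest size of a subset of $\sigma^\perp\cap\ZZ^n$ supporting no polynomial of $\inn_w(I)$ other than $\infty$, for general $w\in\sigma$ \cite[Definition 6.3]{MR22}. Here $\sigma^\perp$ consists of the linear functions that are constant on $\sigma$.

By a \emph{tropical surface} we mean a finite, pure two-dimensional, $\RR$-rational balanced complex with positive integer weights, up to subdivision. Each of its stars carries an intersection form on piecewise linear functions, recalled in Section~\ref{s:surfaces}. We call the surface \emph{Hodge} if each of these forms has at most one positive eigenvalue. This is a finite condition, with one symmetric integer matrix to check at each vertex. Our main result is the following.

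\begin{theorem}\label{t:main}
Let $\Pi$ be a Hodge tropical surface in $\RR^n$, with $n\ge3$. There is a tropical ideal $I\subseteq\Rbar[x_1^{\pm1},\dots,x_n^{\pm1}]$ with $V(I)=|\Pi|$ whose multiplicities are twice the weights of $\Pi$. If $\Pi$ is a fan, or is smooth, or more generally has a characteristic divisor (Definition~\ref{d:char}), then there is also such an ideal whose multiplicities equal the weights of $\Pi$.
\end{theorem}

Here \emph{smooth} means that all weights are one and every star is isomorphic, with its lattice, to the Bergman fan of a loopless rank three matroid modulo $\RR\mathbf1$. Smooth surfaces are Hodge. Thus every smooth tropical surface in $\RR^n$, including the tropical plane of every loopless rank three valuated matroid, is the variety of a tropical ideal with all multiplicities one. The Bergman fans of the non-Pappus and non-Desargues matroids are examples.

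Not every balanced fan is Hodge; Babaee and Huh \cite{BH} gave an irreducible example. Our second result shows that failure of the Hodge condition is detected by tropical ideals once tropical modifications are allowed. A fan is \emph{irreducible} if its balanced real weightings are all proportional.

\begin{theorem}\label{t:iff}
For an irreducible two-dimensional balanced fan $\Sigma$ in $\RR^n$, with $n\ge3$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is Hodge.
\item $\Sigma$ and all its iterated modifications are varieties of tropical ideals, as weighted fans.
\item The supports of all these fans are varieties of tropical ideals, as sets.
\end{enumerate}
\end{theorem}

These results stop short of a full classification in two ways. We do not know whether the factor two in Theorem~\ref{t:main} can always be removed, or whether an irreducible fan that is not Hodge can itself be the variety of a tropical ideal.

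The idea of the proof is as follows. If $\Pi$ were the tropicalization of a surface $Y$, the rank of a set of monomials would be computed by sections of toric sheaves restricted to $Y$. Without $Y$ there are no sections, but balancing still provides an Euler characteristic. We define ranks by minimizing it over quotients in a suitable abelian category, which makes submodularity automatic. The Hodge condition is what keeps these minima nonnegative. The category is a tilt in the sense of \cite{HRS}, and its use together with a Bogomolov inequality is adapted from the construction of stability conditions on algebraic surfaces \cite{Bri,AB}.

The paper is organized as follows. Section~\ref{s:surfaces} attaches a toric degeneration to a tropical surface. Section~\ref{s:bogomolov} proves the Bogomolov inequality, and Section~\ref{s:tilting} deduces the positivity that we need. Section~\ref{s:matroids} gives a general way to obtain a tropical ideal from a family of matroids. Theorems~\ref{t:main} and~\ref{t:iff} are proved in Sections~\ref{s:realization} and~\ref{s:modifications}.

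\section{Tropical surfaces}\label{s:surfaces}

In this section we set up the intersection theory and the toric geometry of a tropical surface $\Pi$. We call its cells vertices, edges and facets. We write $m_\sigma$ for the weight of a facet, and set $\omega_e=\sum_{\sigma\supset e}m_\sigma$ for an edge $e$.

\subsection{The intersection form}

Let $\Sigma$ be a two-dimensional balanced fan, subdivided into unimodular cones. Write $\mathbf n_e$ for the primitive vector on a ray $e$, and $\sigma\setminus e$ for the other ray of a facet $\sigma\supset e$. Balancing says that $\sum_{\sigma\supset e}m_\sigma\mathbf n_{\sigma\setminus e}=b_e\mathbf n_e$ for integers $b_e$. For real conewise linear functions $\varphi,\psi$, with $\varphi_e=\varphi(\mathbf n_e)$, put
\[
\dv(\varphi)_e=\sum_{\sigma\supset e}m_\sigma\varphi_{\sigma\setminus e}-b_e\varphi_e,
\qquad q(\varphi,\psi)=\sum_e\psi_e\dv(\varphi)_e .
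\]
The form $q$ is symmetric, its kernel contains the linear functions, and its matrix $(q_{ee'})$ has nonnegative off-diagonal entries.

Inserting the ray $\mathbf n_e+\mathbf n_{e'}$ in a facet $\sigma$ preserves divisors and adds to $q$ an orthogonal summand $(-m_\sigma)$. Any two unimodular subdivisions have a common refinement obtained by such steps, so the number of positive eigenvalues of $q$ is well defined.

The star of $\Pi$ at a point other than a vertex is the product of a line with a one-dimensional fan. Denoting the rays of the line by $\pm$ and the other rays by $i$, we have
\begin{equation}\label{e:product}
\textstyle\dv(\varphi)_\pm=\sum_im_i\varphi_i,\qquad \dv(\varphi)_i=m_i(\varphi_++\varphi_-).
\end{equation}
Thus $q(\varphi,\varphi)$ is a product of two linear forms, and the Hodge condition is automatic at such a point.

\begin{definition}\label{d:char}
A \emph{characteristic divisor} on $\Pi$ is an integer weighting $y$ of the edges of a subdivision of $\Pi$ such that $y_e\equiv\omega_e\pmod2$ for all $e$, and such that on every star $y$ equals $\dv(\varphi)$ for some real piecewise linear function $\varphi$.
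\end{definition}

By \eqref{e:product} the second condition only needs checking at vertices. A characteristic divisor passes to any finer subdivision, with weight zero on new edges inside facets.

\begin{lemma}\label{l:char}
A characteristic divisor exists if all $\omega_e$ are even, if $\Pi$ is a fan, or if $\Pi$ is smooth. Smooth surfaces are Hodge.
\end{lemma}

\begin{proof}
In the first case take $y=0$.

Let $\Pi$ be a unimodular fan. An integer vector $\varphi\in\ker q$ satisfies $b\cdot\varphi\equiv q(\varphi,\varphi)=0\pmod2$. These vectors form a saturated sublattice, so there is an integer vector $p$ with $b-2p$ orthogonal to $\ker q$. Hence $b-2p$ is in the image of $\dv$. So is $\omega-b=\dv(1,\dots,1)$, and we take $y=\omega-2p$.

For the smooth case it suffices to show that the Bergman fan of a simple rank three matroid is Hodge, and that $y=\omega-2$ is a divisor on it. Its rays are indexed by the elements $i$ and the rank two flats $F$, and its facets by the pairs $i\in F$. We have $b_F=1$, $\omega_F=|F|$ and $b_i=\omega_i-1$. The indicator vectors of the flats are pairwise orthogonal of square $-1$, and together with the linear functions they span a subspace of codimension one. The fan is therefore Hodge. Fix an element $0$. Let $\varphi_0=-2$ and $\varphi_i=1$ for $i\ne0$, and let $\varphi_F=-1$ if $0\in F$ and $\varphi_F=2$ otherwise. Substitution gives $\dv(\varphi)=\omega-2$.
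\end{proof}

\subsection{A toric degeneration}

Since the vertices of $\Pi$ may be irrational, we use a base of dimension greater than one.

\begin{lemma}\label{l:fan}
There are $k\ge2$, a vector $\ell\in\RR_{>0}^k$ with rationally independent entries, and a unimodular fan $\Delta$ with support $\RR^n\times\RR_{\ge0}^k$, such that:
\begin{enumerate}
\item $\Delta$ carries a strictly convex integral conewise linear function;
\item each cone of $\Delta$ projects onto a face of $\RR_{\ge0}^k$, surjectively on lattices;
\item the slices $\{w:(w,\ell)\in\tau\}$, for $\tau\in\Delta$, include a subdivision of $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cells of $\Pi$ are defined by finitely many inequalities $a\cdot w+c\ge0$ with $a\in\ZZ^n$. Let $\ell$ be a basis of the group generated by the constants $c$, $1$ and $\sqrt2$. Writing $c=\gamma\cdot\ell$ gives rational hyperplanes $(a,\gamma)^\perp$. With the coordinate hyperplanes they cut out a complete projective fan in $\RR^n\times\RR^k$, which maps to the fan of orthants in $\RR^k$.

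By \cite[Theorem 2.7]{ALT}, every map of conical complexes becomes semistable after a projective subdivision and a finite-index change of lattice in the base, followed by a projective subdivision of the pulled back source. Semistable means that both complexes are unimodular, and that cones map onto cones, surjectively on lattices. As $\ell$ lies on no rational hyperplane, it is interior to a maximal cone of the new base. Restrict to that cone and use its generators as coordinates.
\end{proof}

Replace $\Pi$ by this subdivision, and write $\hat\tau\in\Delta$ for the cone whose slice is the cell $\tau$. Let $\cX$ be the complex toric variety given by the cones $\hat\sigma$, for facets $\sigma$, and their faces. It is smooth, and by (1) it has an ample equivariant line bundle $H$, restricted from the toric variety of $\Delta$.

By (2), the components of the map $(t_1,\dots,t_k)\colon\cX\to\mathbb A^k$ are locally products of disjoint sets of coordinates. This map is therefore flat, and its fiber $X_0$ over the origin is reduced. The orbit closures in $X_0$ are the varieties $X_\tau$ indexed by the cells of $\Pi$. The components are the smooth toric varieties $X_v$ of the stars at the vertices, and the $X_\sigma$ are closed orbits.

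Let $\Gamma=\sum\ZZ\ell_i$, a dense subgroup of $\RR$. We identify the character lattice of $\cX$ with $M=\ZZ^n\times\Gamma$, so that $(a,\gamma)$ takes the value $a\cdot w+\gamma$ at $(w,\ell)$.

\section{A Bogomolov inequality}\label{s:bogomolov}

In this section we define an Euler characteristic for sheaves on $X_0$ and bound it for semistable sheaves. Until the end of Section~\ref{s:realization}, $\Pi$ is a Hodge surface with a characteristic divisor $y$.

Let $\cC$ be the category of torus-equivariant coherent sheaves on $\cX$ that are set-theoretically supported on $X_0$. Subsheaves are always equivariant. Every object of $\cC$ has a finite filtration whose factors are sheaves on the components $X_v$. By a \emph{twist} we mean a tensor product with a character of the torus. All notions below are invariant under twists.

\subsection{Additive functions}

Fix a vertex $v$. By balancing, $[X_\sigma]\mapsto m_\sigma$ defines a homomorphism $\int\colon A^2(X_v)\to\ZZ$, as in \cite{FS}. If we identify $\varphi$ with the divisor $\sum\varphi_eX_e$, then $\int\varphi\psi=q(\varphi,\psi)$. Choose a real $\kappa$ with $\dv(\kappa)=(\omega-b-y)/2$, and for a coherent sheaf $F$ on $X_v$ put
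\[
\textstyle\chi_0(F)=\int\big(\ch_2(F)+\kappa\,c_1(F)\big).
\]
This gives
\begin{equation}\label{e:values}
\chi_0(\cO_{X_v})=0,\qquad\chi_0(\cO_{X_e})=(\omega_e-y_e)/2,\qquad\chi_0(\cO_{X_\sigma})=m_\sigma .
\end{equation}
These values are integers and do not depend on $v$.

By the localization sequence \cite{Qui}, the Grothendieck group $G_0$ of a closed union of orbits is generated by the structure sheaves of orbit closures, and for two such unions the sequence
\[
G_0(Y\cap Y')\to G_0(Y)\oplus G_0(Y')\to G_0(Y\cup Y')\to0
\]
is exact. Adding one component at a time, we see that \eqref{e:values} defines a homomorphism $G_0(X_0)\to\ZZ$. By d\'evissage this is an additive function $\chi_0$ on $\cC$.

Define additive functions $\rho$ and $\delta$ on $\cC$ by
\[
\chi_0(F\otimes H^j)=\rho(F)j^2/2+\delta(F)j+\chi_0(F).
\]
They take values in $\ZZ$ and $\frac12\ZZ$. For a sheaf of rank $r$ on $X_v$ we have $\rho=r\,q(H,H)$ and $\delta=q(H,c_1+r\kappa)$. By strict convexity, $H$ is represented on $X_v$ by a function vanishing on a given ray $e$ and positive on all other rays, so $h_e:=\dv(H)_e>0$. It is also represented by a function positive on all rays, so $q(H,H)>0$. Hence $\rho\ge0$. For a sheaf of rank zero on $X_v$ the class $c_1$ is that of its divisorial support, and if this support is empty then $\ch_2$ is effective. It follows that in $\cC$
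\begin{equation}\label{e:weak}
\rho(F)=0\ \Rightarrow\ \delta(F)\ge0,\qquad\rho(F)=\delta(F)=0\ \Rightarrow\ \chi_0(F)\ge0 .
\end{equation}

A nonzero sheaf $F$ is \emph{pure} if all its nonzero subsheaves have $\rho>0$. Its \emph{slope} is $\mu(F)=\delta(F)/\rho(F)$. A pure sheaf is \emph{semistable} if $\mu(F')\le\mu(F)$ for all subsheaves with $0<\rho(F')<\rho(F)$, and \emph{stable} if these inequalities are strict.

Any $F$ has a filtration whose factors have $\rho=0$ or are torsion-free of rank one on a component. By \eqref{e:weak}, $\delta$ is therefore bounded above on the subsheaves of $F$. Since $\rho$ and $\delta$ take discrete values, the usual arguments give Harder--Narasimhan filtrations of pure sheaves, and filter every semistable sheaf by stable sheaves of the same slope.

\subsection{The inequality}

We use the following consequence of the Kempf--Ness theorem; see Totaro \cite{Tot}, and Klyachko \cite{Kly98} for its connection with toric bundles. Let $V$ be a complex vector space with finitely many decreasing $\ZZ$-filtrations $V_e^\bullet$, and let $h_e$ be positive integers. Suppose that
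\begin{equation}\label{e:slope}
\frac1{\dim V'}\sum_eh_e\sum_ii\dim\gr_e^iV'
\end{equation}
is strictly smaller for each nonzero proper subspace $V'$ than for $V$. Then $V$ has a Hermitian metric for which $\sum h_e\Phi_e$ is a scalar. Here $\Phi_e$ acts as multiplication by the integer $i$ on the orthogonal complement of $V_e^{i+1}$ in $V_e^i$.

\begin{proposition}\label{p:bogomolov}
There is a constant $C\ge0$ such that every semistable $F\in\cC$ satisfies
\[
\chi_0(F)\le\rho(F)\big(\mu(F)^2/2+C\big).
\]
\end{proposition}

\begin{proof}
By additivity we may assume that $F$ is stable.

\textbf{Step 1:} \emph{$F$ is a sheaf of rank $r$ on one component $X_v$.}
By stability, the subtorus acting trivially on $X_v$ acts on $F$ by a single character, which we remove by a twist. Passing to the double dual preserves stability, $\rho$ and $\delta$, and does not decrease $\chi_0$. We may thus assume that $F$ is reflexive.

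Such a sheaf is given by filtrations $V_e^\bullet$ of its fiber $V$ at the identity, one for each ray of the star \cite{Kly90}. Two filtrations have a common splitting, so $F$ is a sum of equivariant line bundles on each affine chart. Equivariant Chern classes are determined on these charts \cite{Pay}, and we get
\[
c_1(F)_e=\sum_ii\dim\gr_e^iV,\qquad 2\!\int\!\ch_2(F)=\sum_{e,e'}q_{ee'}\langle e,e'\rangle,
\]
where $\langle e,e'\rangle=\sum_{i,j}ij\dim\gr_e^i\gr_{e'}^jV$.

Every subspace of $V$ gives a subsheaf, whose slope is an increasing affine function of \eqref{e:slope}. We may therefore choose a metric with $\sum h_e\Phi_e$ scalar. Let $P_e^i$ be the orthogonal projection onto $V_e^i$. For large $N$ we have $\Phi_e=-N+\sum_{i>-N}P_e^i$. Moreover
\[
\tr(P_e^iP_{e'}^j)\ge\dim(V_e^i\cap V_{e'}^j),
\]
with equality if $e=e'$. Summing gives $\tr(\Phi_e\Phi_{e'})\ge\langle e,e'\rangle$, again with equality if $e=e'$.

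Choose an orthonormal basis $B_0=\mathrm{Id}/\sqrt r,B_1,B_2,\dots$ of the Hermitian operators on $V$, and put $\varphi^j_e=\tr(\Phi_eB_j)$. Then $\varphi^0=c_1/\sqrt r$. For $j>0$ we have $q(H,\varphi^j)=\sum h_e\varphi_e^j=0$, so $q(\varphi^j,\varphi^j)\le0$ by the Hodge condition. Since $q_{ee'}\ge0$ for $e\ne e'$,
\[
2\!\int\!\ch_2(F)\le\sum_{e,e'}q_{ee'}\tr(\Phi_e\Phi_{e'})=\sum_jq(\varphi^j,\varphi^j)\le q(c_1,c_1)/r .
\]
Using the Hodge condition once more, we obtain
\[
\chi_0(F)\le\frac{q(c_1+r\kappa,c_1+r\kappa)}{2r}-\frac r2q(\kappa,\kappa)\le\frac{\delta(F)^2}{2\rho(F)}+C_0\rho(F),
\]
for a constant $C_0\ge0$ that works for all vertices.

\textbf{Step 2:} \emph{The general case.}
Multiplication by $t_i$ is nilpotent on $F$. If $t_iF\ne0$, then $0<\rho(t_iF)<\rho(F)$. As a subsheaf, $t_iF$ would have slope less than $\mu(F)$, and as a quotient of a twist of $F$ it would have slope at least $\mu(F)$. So $t_iF=0$, and $F$ is a sheaf on the reduced scheme $X_0$.

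Number the components $Y_1,Y_2,\dots$ of $X_0$. By ampleness there are $p>0$ and semi-invariant sections $s_i$ of $H^p|_{X_0}$, with $s_i$ nonzero on $Y_i$ and zero on all other components. Let $F_i\subseteq F$ consist of the sections vanishing at the generic points of the $Y_j$ with $j>i$. Then $G_i=F_i/F_{i-1}$ is a torsion-free sheaf on $Y_i$. Up to twists, multiplication by $s_i$ gives an injection $G_i\to F\otimes H^p$, and a map $F\otimes H^{-p}\to G_i$ whose cokernel has $\rho=0$.

Tensoring with $H$ adds one to every slope. Hence all Harder--Narasimhan slopes of $G_i$ lie within $p$ of $\mu=\mu(F)$. We have thus filtered $F$ by stable sheaves on components, with invariants $\rho_j,\mu_j$ satisfying $|\mu_j-\mu|\le p$ and $\sum\rho_j(\mu_j-\mu)=0$. By Step 1,
\[
\chi_0(F)\le\sum_j\rho_j(\mu_j^2/2+C_0)\le\rho(F)(\mu^2/2+p^2/2+C_0).\qedhere
\]
\end{proof}

\section{Tilting}\label{s:tilting}

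In this section we pass to an abelian category in which a given sheaf has only quotients of nonnegative Euler characteristic. For positive integers $\alpha,\beta$ put
\[
\chi(F)=\chi_0(F\otimes H^\beta)-\alpha\rho(F),\qquad d(F)=\delta(F)+\beta\rho(F).
\]
The function $\chi$ is integer-valued, and $\chi(\cO_{X_\sigma})=m_\sigma$.

Let $\cT\subseteq\cC$ consist of the sheaves all of whose pure quotients have slope greater than $-\beta$. Let $\cF$ consist of zero and the pure sheaves all of whose nonzero subsheaves have slope at most $-\beta$. Harder--Narasimhan filtrations show that $(\cT,\cF)$ is a torsion pair. By \cite{HRS}, the complexes $G\in D^b(\cC)$ with $\mathcal H^{-1}(G)\in\cF$, $\mathcal H^0(G)\in\cT$, and no other cohomology form an abelian category $\cA$. Its short exact sequences are the exact triangles with all terms in $\cA$.

In particular, a short exact sequence of sheaves in $\cT$ is exact in $\cA$. The class $\cT$ is closed under extensions and sheaf quotients. The functions $\chi$ and $d$ are additive on $\cA$, and $d\ge0$ there.

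\begin{definition}
An object of $\cA$ is \emph{positive} if all its quotients in $\cA$ have $\chi\ge0$. A sheaf is positive if it lies in $\cT$ and is positive as an object of $\cA$.
\end{definition}

Positive objects are closed under quotients and extensions in $\cA$. We say that a statement holds \emph{for $\beta\gg\alpha\gg0$} if, for each sufficiently large $\alpha$, it holds for all sufficiently large $\beta$.

\begin{proposition}\label{p:positive}
Each sheaf in $\cC$ is positive for $\beta\gg\alpha\gg0$.
\end{proposition}

\begin{proof}
Each sheaf lies in $\cT$ for large $\beta$. It is filtered by sheaves on components, and each of these is a quotient of a sum of equivariant line bundles on that component, with kernel in $\cT$ for large $\beta$. So it suffices to treat a line bundle $L$ on some $X_v$.

Enlarge $C$ so that $\chi_0(L)\ge\rho(L)(\mu(L)^2/2-C)$, and put $\lambda=\mu(L)+\beta$, which we may assume positive. Then
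\begin{equation}\label{e:L}
\chi(L)\ge\lambda d(L)/2-(C+\alpha)\rho(L).
\end{equation}
Since $d(L)=\lambda\rho(L)$, this is nonnegative for $\beta\gg\alpha$.

Now let $0\to E\to L\to G\to0$ be exact in $\cA$, with $E\ne0$. Then $E$ is a sheaf in $\cT$, and the kernel of the sheaf map $E\to L$ is $K=\mathcal H^{-1}(G)\in\cF$. This map is nonzero, so $\rho(E)=\rho(L)+\rho(K)$. The sheaf $E$ is pure. Each of its subsheaves is an extension of a subsheaf of $L$ by a subsheaf of $K$, so its Harder--Narasimhan slopes $\mu_j$ satisfy $0<\mu_j+\beta\le\lambda$. Applying Proposition~\ref{p:bogomolov} to the factors gives
\[
\chi(E)\le\lambda d(E)/2+(C-\alpha)\rho(E).
\]
Subtracting this from \eqref{e:L}, we get
\[
\chi(G)\ge\lambda d(G)/2+(\alpha-C)\rho(K)-2C\rho(L).
\]
Take $\alpha\ge C+2C\rho(L)$ and $\lambda\ge8C\rho(L)$. The right-hand side is then nonnegative if $K\ne0$, and also if $d(G)>0$, since in that case $d(G)\ge\frac12$. In the remaining case $G$ is a sheaf with $\rho=\delta=0$, and $\chi(G)\ge0$ by \eqref{e:weak}.
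\end{proof}

\section{From matroids to tropical ideals}\label{s:matroids}

In this section we construct a tropical ideal from a family of ordinary matroids on $M=\ZZ^n\times\Gamma$. Only the density of $\Gamma$ in $\RR$ is used. One may think of $(a,\gamma)$ as a term $t^\gamma x^a$, and of each matroid as recording linear dependence among terms modulo terms of high order.

A set $U\subseteq M$ is \emph{upward closed} if $U+(0,\gamma)\subseteq U$ for all $\gamma\ge0$ in $\Gamma$. A \emph{tail} is an upward closed set meeting every $\{a\}\times\Gamma$. Tails are closed under translations and finite intersections.

\begin{definition}\label{d:family}
A \emph{compatible family} assigns to each tail $Z$ a finitary matroid on $M$, with closure operator $\cl_Z$, such that:
\begin{enumerate}
\item the elements of $Z$ are loops;
\item $\cl_{Z'}(U)\subseteq\cl_Z(U)$ whenever $Z'\subseteq Z$;
\item $\cl_{Z+u}(U+u)=\cl_Z(U)+u$ for all $u\in M$.
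\end{enumerate}
\end{definition}

Fix such a family. Then $\cl=\bigcap_Z\cl_Z$ is a translation-invariant closure operator. For a tropical polynomial $f$ put
\[
U(f)=\{(a,\gamma)\in M:\gamma\ge f_a\},\qquad\nu_f(a)=\inf\{\gamma:(a,\gamma)\in\cl(U(f))\}.
\]
By translation invariance, $(a,\gamma)\in\cl(U(f))$ for every $\gamma>\nu_f(a)$. If $f\le g$ then $\nu_f\le\nu_g$. Write $f+s$ for the result of adding $s$ to all coefficients. Then $\nu_{f+s}=\nu_f+s$ for $s\in\Gamma$, and hence for all real $s$. Write $f\setminus a$ for $f$ with the term of exponent $a$ removed, and define
\begin{equation}\label{e:ideal}
I=\{f:\nu_{f\setminus a}(a)\le f_a\text{ for all }a\in\supp(f)\}.
\end{equation}
The properties just listed show that $I$ is an ideal.

\begin{lemma}\label{l:gap}
Let $U$ be upward closed. If $(a,\gamma)$ lies in $\cl_Z(U\cup\{(a,\gamma'):\gamma'>\gamma\})$, then $(a,\gamma')\in\cl_Z(U)$ for all $\gamma'\ge\gamma$.
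\end{lemma}

\begin{proof}
Since the matroid is finitary, there is $\eta>0$ such that only elements $(a,\gamma')$ with $\gamma'\ge\gamma+\eta$ are needed. Translating upwards moves $U$ and $Z$ into themselves. So every $(a,\gamma')$ with $\gamma'\ge\gamma$ lies in $\cl_Z(U\cup\{(a,\gamma''):\gamma''\ge\gamma'+\eta\})$. The elements $(a,\gamma')$ with $\gamma'$ large are loops, and the claim follows by descending in steps of $\eta$.
\end{proof}

\begin{lemma}\label{l:extend}
If $a\notin\supp(f)$ and $\nu_f(a)\le s\in\RR$, then there is $h\in I$ with $h_a=s$ and $h\setminus a\ge f$.
\end{lemma}

\begin{proof}
The polynomials $g\ge f$ form a compact set, a finite product of intervals $[f_b,\infty]$. We claim that those with $\nu_g(a)\le s$ form a closed subset. Suppose $g^j\to g$ with $\nu_{g^j}(a)\le s$, and fix $\gamma>s$ and a tail $Z$. For $0<\epsilon<\gamma-s$ we have $(a,\gamma)\in\cl_Z(U(g^j+\epsilon))$, and $U(g^j+\epsilon)\subseteq U(g)\cup Z$ for large $j$. Thus $(a,\gamma)\in\cl_Z(U(g))$, which proves the claim.

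Choose a maximal $g$ in this subset, and let $h$ be $g$ together with the term of exponent $a$ and coefficient $s$. The condition in \eqref{e:ideal} holds at $a$. For $b\in\supp(g)$ and $\epsilon>0$, let $g'$ be obtained by raising $g_b$ by $\epsilon$. By maximality there is $\gamma\in\Gamma$ with $s<\gamma<\nu_{g'}(a)$.

For all sufficiently small tails $Z$, the element $(a,\gamma)$ lies in $\cl_Z(U(g))$ but not in $\cl_Z(U(g'))$. A circuit through it in $U(g)\cup\{(a,\gamma)\}$ therefore contains some $(b,\gamma')$ with $\gamma'<g_b+\epsilon$. Apply Lemma~\ref{l:gap} to the least such $\gamma'$, with $U=U(h\setminus b)$. We find that $(b,\gamma'')\in\cl_Z(U(h\setminus b))$ for all $\gamma''\ge g_b+\epsilon$. This holds for small tails, and hence for all tails. As $\epsilon$ was arbitrary, $\nu_{h\setminus b}(b)\le g_b$.
\end{proof}

\begin{proposition}\label{p:ideal}
The ideal \eqref{e:ideal} is a tropical ideal.
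\end{proposition}

\begin{proof}
Let $f,g\in I$ with $f_c=g_c<\infty$. Consider an exponent $a$ with $f_a\ne g_a$, say $f_a<g_a$, and let $p$ be $f\oplus g$ with the terms of exponents $a$ and $c$ removed. Take $\gamma\in\Gamma$ with $f_a<\gamma<g_a$, and put $Y=U(p)\cup\{(a,\gamma'):\gamma'>\gamma\}$.

We have $U(g\setminus c)\subseteq Y$, so $(c,\gamma')\in\cl(Y)$ for all $\gamma'>f_c$. Hence $U((f\setminus a)+\epsilon)\subseteq\cl(Y)$ for all $\epsilon>0$. Taking $\epsilon<\gamma-f_a$ and using $f\in I$ gives $(a,\gamma)\in\cl(Y)$. By Lemma~\ref{l:gap}, $(a,\gamma)\in\cl(U(p))$. Thus $\nu_p(a)\le f_a$, and Lemma~\ref{l:extend} gives $h^a\in I$ with $h^a_a=f_a$ and $h^a\setminus a\ge p$. The tropical sum of the $h^a$, over all $a$ with $f_a\ne g_a$, is the required elimination.
\end{proof}

\section{Realization}\label{s:realization}

In this section we build a compatible family from the category $\cA$, and show that the resulting tropical ideal has variety $\Pi$.

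\subsection{Choice of parameters}

For $u\in M$ let $\cO_u$ be the subsheaf of the rational functions on $\cX$ generated by the character $u$. For $S\subseteq M$ put $J_S=\sum_{u\in S}\cO_u$, and for finite $S$ put $\cO_S=\bigoplus_{u\in S}\cO_u$. We write $t^\gamma$ for the character $(0,\gamma)$.

Let $\Gamma_+=\sum\ZZ_{\ge0}\ell_i$. For $s\ge0$ let $\fm_s$ be the ideal generated by the $t^\gamma$ with $\gamma\in\Gamma_+$ and $\gamma\ge s$, and let $N(s)$ be the number of elements of $\Gamma_+$ less than $s$. If $V$ is an equivariant vector bundle on $\cX$, then by flatness the subsheaves $\fm_\gamma V$ filter $V/\fm_sV$ with $N(s)$ factors $t^\gamma V|_{X_0}$.

\begin{lemma}\label{l:uniform}
Let $E$ be a subsheaf of an equivariant vector bundle $V$ on $\cX$. For $\beta\gg\alpha\gg0$, the image of $E$ in $V/\fm_sV$ is positive for all $s$ simultaneously.
\end{lemma}

\begin{proof}
The induced filtration of the image has factors $t^\gamma E_\gamma$, where $E_\gamma\subseteq V|_{X_0}$ does not depend on $s$. We have $E_\gamma\subseteq E_{\gamma+\gamma'}$ for $\gamma'\in\Gamma_+$. If infinitely many of the $E_\gamma$ were distinct, Dickson's lemma would give an infinite strictly increasing chain of subsheaves of $V|_{X_0}$. So there are finitely many, and Proposition~\ref{p:positive} applies to all of them at once.
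\end{proof}

We now choose some finite subsets of $M$. If a cone $\tau\in\Delta$ is not a face of $\hat\sigma$, the separation lemma for cones gives $u_{\tau,\sigma}\in M$ that is positive on $\relint(\tau)$ and nonpositive on $\hat\sigma$. On the chart of $\hat\sigma$ we then have $\cO\subseteq\cO_{u_{\tau,\sigma}}$.

\begin{enumerate}
\item For each $\tau\in\Delta$ outside the fan of $\cX$, let $B_\tau$ consist of the $u_{\tau,\sigma}$ for all facets $\sigma$. Then $J_{B_\tau\cup\{0\}}=J_{B_\tau}$.

\item For each facet $\sigma$, let $\Lambda_\sigma\subseteq M$ be the lattice of characters vanishing on $\hat\sigma$. By Lemma~\ref{l:fan}(2) it projects isomorphically onto $\sigma^\perp\cap\ZZ^n$. Let $D_\sigma$ consist of $0$, a basis of $\Lambda_\sigma$, and its negative. Let $B_\sigma$ consist of characters generating the ideal of $X_\sigma$ on the chart of $\hat\sigma$, together with the sets $D_\sigma+u_{\hat\sigma,\sigma'}$ for $\sigma'\ne\sigma$. Its elements are positive on $\relint(\hat\sigma)$, and checking on each chart gives
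\begin{equation}\label{e:Bsigma}
J_{B_\sigma\cup D_\sigma}=J_{B_\sigma\cup\{0\}},\qquad J_{B_\sigma\cup\{0\}}/J_{B_\sigma}\cong\cO_{X_\sigma}.
\end{equation}

\item Let $S_1$ be the set of vertices of the polyhedron of $H$ on the toric variety of $\Delta$, so that $J_{S_1}=H$. Its projection affinely spans $\RR^n$, since $H$ is ample on the general fiber over $\mathbb A^k$. Let $R$ be the kernel of $\cO_{S_1}\to H$.
\end{enumerate}

Call the sets $B_\tau$, $B_\sigma$ and $B_\sigma\cup\{0\}$ \emph{good}. We fix $\alpha$ and $\beta$ so that Lemma~\ref{l:uniform} holds for the kernel of $\cO_B\to J_B$ for each good $B$, and so that the following sheaves are positive: $\cO_{X_0}$, $R|_{X_0}$, each $\cO_{X_\sigma}$, and the ideal sheaf of each $X_\sigma$ in $X_0$. These are finitely many conditions.

\subsection{The matroids}

Let $Z$ be a tail and $S\subset M$ a finite set. Put $Q_{S,Z}=(J_S+J_Z)/J_Z$. Choose $s$ with $\fm_sJ_S\subseteq J_Z$, and put $W_S=\cO_S/\fm_s\cO_S$. The sheaf $W_S$ is positive and surjects onto $Q_{S,Z}$, so $Q_{S,Z}\in\cT$. Let $K_{S,Z}$ be the kernel of $W_S\to Q_{S,Z}$ \emph{in $\cA$}, and define
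\[
\theta_Z(S)=\min\{\chi(W_S/F):F\text{ is a subobject of }K_{S,Z}\text{ in }\cA\}.
\]
The minimum exists because these numbers are nonnegative integers.

If $P\subseteq K_{S,Z}$ is positive, then replacing $F$ by $F+P$ does not increase $\chi(W_S/F)$. So we may always assume that $F\supseteq P$. Applying this to the kernel of the map between two truncations of $\cO_S$ shows that $\theta_Z(S)$ does not depend on $s$.

\begin{lemma}\label{l:theta}
The functions $\theta_Z$ have the following properties.
\begin{enumerate}
\item If $S\subseteq S'$ and $W_S\to Q_{S',Z}$ factors through a positive object $G$, then $\theta_Z(S)\le\chi(G)$. In particular $\theta_Z(S)\le\theta_Z(S')$.
\item If $Z'\subseteq Z$, then $\theta_Z(S\cup T)+\theta_{Z'}(S\cap T)\le\theta_Z(S)+\theta_{Z'}(T)$.
\item If $B\subseteq S$ is good and $J_S/J_B$ is a positive sheaf in $\cC$, then $\theta_Z(S)\le\theta_Z(B)+\chi(J_S/J_B)$.
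\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $Q_{S,Z}\subseteq Q_{S',Z}$ has cokernel in $\cT$, so it is a monomorphism in $\cA$. The kernel $F$ of $W_S\to G$ thus lies in $K_{S,Z}$. The cokernel has $\chi\ge0$, so $\chi(W_S/F)\le\chi(G)$. For the last claim take $G$ to be an optimal quotient of $W_{S'}$.

(2) Regard $W_S$ and $W_T$ as summands of $W_{S\cup T}$. The monomorphism in (1) shows that $K_{S,Z}=W_S\cap K_{S\cup T,Z}$, and similarly for the other subsets and for $Z'$. Also $K_{T,Z'}\subseteq K_{T,Z}$. If $F\subseteq K_{S,Z}$ and $F'\subseteq K_{T,Z'}$ are optimal, then $F+F'\subseteq K_{S\cup T,Z}$ and $F\cap F'\subseteq K_{S\cap T,Z'}$. Now use $\chi(F+F')+\chi(F\cap F')=\chi(F)+\chi(F')$.

(3) Let $P$ be the image in $W_B$ of the kernel of $\cO_B\to J_B$. It is positive and contained in $K_{B,Z}$, and $W_B/P=J_B/\fm_sJ_B$. Choose an optimal $F\supseteq P$. The sequence
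\[
0\to J_B/\fm_sJ_B\to J_S/\fm_sJ_B\to J_S/J_B\to0
\]
has all terms in $\cT$. The quotient $G$ of its middle term by $F/P$ is an extension of $J_S/J_B$ by $W_B/F$, so it is positive. For large $s'$ the map $\cO_S/\fm_{s'}\cO_S\to Q_{S,Z}$ factors through $G$, and (1) applies.
\end{proof}

Thus $\theta_Z$ is an increasing submodular integer function that vanishes on the empty set. By Edmonds \cite{Edm},
\begin{equation}\label{e:rank}
r_Z(S)=\min_{T\subseteq S}\big(\theta_Z(T)+|S\setminus T|\big)
\end{equation}
is the rank function of a finitary matroid on $M$.

These matroids form a compatible family. If $u\in Z$ then $Q_{\{u\},Z}=0$, so $u$ is a loop. Taking the union and intersection of minimizers in \eqref{e:rank} shows that the inequality of Lemma~\ref{l:theta}(2) also holds for $r$. Its case $T=S\cup\{u\}$ gives Definition~\ref{d:family}(2). Finally, translating $S$ and $Z$ together only twists the sheaves involved. Let $I$ be the tropical ideal given by Proposition~\ref{p:ideal}.

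\begin{lemma}\label{l:nonzero}
If $n\ge3$, then $I\ne\{\infty\}$.
\end{lemma}

\begin{proof}
We first note that $H^j|_{X_0}$ is positive for all $j\ge0$. The sequence
\[
0\to R\otimes H^j\to\cO_{S_1}\otimes H^j\to H^{j+1}\to0
\]
remains exact on $X_0$. There its first term is a sheaf quotient of a sum of twists of $R|_{X_0}$, so lies in $\cT$. The claim follows by induction on $j$.

Let $S_j$ be the $j$-fold Minkowski sum of $S_1$, so that $J_{S_j}=H^j$. Choose $A\subseteq S_j$ mapping bijectively onto the projection of $S_j$ to $\ZZ^n$. Then $|A|\ge\binom{j+n}n$. Let $f$ be the polynomial whose terms are the elements of $A$.

Suppose $I=\{\infty\}$. By Lemmas~\ref{l:gap} and~\ref{l:extend} there is a tail $Z$ with $u\notin\cl_Z(U(f)\setminus\{u\})$ for all $u\in A$. The set of all $u-(0,\gamma)$, with $u\in A$ and $\gamma\ge0$, is then independent for $r_Z$. Indeed, translating a circuit upwards by the largest $\gamma$ occurring in it would contradict the choice of $Z$.

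Choose $s_0>0$ with $S_j+(0,\gamma)\subseteq Z$ for all $\gamma\ge s_0$. For $0<s\in\Gamma$ the set
\[
Y=\{u+(0,\gamma-s):u\in A,\ \gamma\in\Gamma_+,\ \gamma<s\}
\]
is independent and has $|A|N(s)$ elements. Apply Lemma~\ref{l:theta}(1) to $Y\subseteq Y\cup(S_j-(0,s))$ and the positive sheaf $G=t^{-s}H^j/\fm_{s+s_0}t^{-s}H^j$. This gives
\[
|A|N(s)\le\theta_Z(Y)\le N(s+s_0)\,\chi(H^j|_{X_0}).
\]
Since $N(s)$ is asymptotic to a constant times $s^k$, we conclude that $\binom{j+n}n\le\chi(H^j|_{X_0})$ for all $j$. The right-hand side is quadratic in $j$, which contradicts $n\ge3$.
\end{proof}

\subsection{The variety}

Assume $n\ge3$. Given $w\in\RR^n$, we call $a\cdot w+\gamma$ the \emph{weight} of $(a,\gamma)\in M$.

\begin{lemma}\label{l:initial}
Let $A,B\subset M$ be finite sets, consisting of elements of weight zero and of positive weight respectively. Suppose that $\theta_Z(B\cup A)-\theta_Z(B)<|A|$ for every tail $Z$. Then $\inn_w(I)$ contains a polynomial other than $\infty$ supported in the projection of $A$ to $\ZZ^n$.
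\end{lemma}

\begin{proof}
Take a polynomial in $I$ other than $\infty$, and a term of it that is minimal at $w$. For each $(b,\gamma)\in B$, multiply the polynomial so that this term has exponent $b$ and coefficient slightly less than $\gamma$. The sum of these multiples is a polynomial $h\in I$ with $h(w)>0$ and $h_b<\gamma$ for all $(b,\gamma)\in B$.

Fix $Z$. By \eqref{e:ideal} there is a finite set $Y$ with $B\subseteq Y\subseteq U(h)$ in which no element of $B$ is a coloop. If $T$ attains the minimum \eqref{e:rank} for $Y$, then all elements of $Y\setminus T$ are coloops, so $B\subseteq T$. By submodularity,
\[
r_Z(Y\cup A)-r_Z(Y)\le\theta_Z(T\cup A)-\theta_Z(T)<|A| .
\]
Thus some $u\in A$ lies in $\cl_Z(U(h)\cup(A\setminus\{u\}))$. Since $A$ is finite and tails are closed under intersection, a single $u=(a,\gamma)$ works for all $Z$.

Let $f$ be the tropical sum of $h$ and the terms in $A$. Lemma~\ref{l:gap} gives $\nu_{f\setminus a}(a)\le\gamma$. By Lemma~\ref{l:extend} there is $g\in I$ with $g\ge f$ and $g_a=\gamma$, and $\inn_w(g)$ is as required.
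\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Doubling the weights preserves the Hodge condition and makes all $\omega_e$ even. By Lemma~\ref{l:char} it therefore suffices to treat a surface with a characteristic divisor. We show that the ideal $I$ above has the required variety and multiplicities.

\textbf{Step 1:} \emph{$V(I)\subseteq|\Pi|$.}
If $w\notin|\Pi|$, then $(w,\ell)\in\relint(\tau)$ for a cone $\tau$ outside the fan of $\cX$. Lemma~\ref{l:theta} gives $\theta_Z(B_\tau\cup\{0\})=\theta_Z(B_\tau)$ for all $Z$. By Lemma~\ref{l:initial}, $\inn_w(I)$ contains a monomial.

For the remaining steps fix a facet $\sigma$ and $w\in\relint(\sigma)$.

\textbf{Step 2:} \emph{Any $m_\sigma+1$ elements of $\sigma^\perp\cap\ZZ^n$ support a polynomial of $\inn_w(I)$ other than $\infty$.}
Lift them to $A\subset\Lambda_\sigma$. Choose a finite set $A'\subset\Lambda_\sigma$ that contains $A\cup\{0\}$ and is connected under steps in $D_\sigma$, and put $B=B_\sigma+A'$. By \eqref{e:Bsigma} and Lemma~\ref{l:theta}, for all $Z$ we have
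\[
\theta_Z(B_\sigma\cup D_\sigma)=\theta_Z(B_\sigma\cup\{0\})\le\theta_Z(B_\sigma)+m_\sigma ,
\]
and the same holds for translates of these sets. By submodularity, adding $0$ to $B$ raises $\theta_Z$ by at most $m_\sigma$. Adding the other elements of $A'$, each one step from an earlier element, does not raise it further. So Lemma~\ref{l:initial} applies to $A$ and $B$.

\textbf{Step 3:} \emph{No set $A$ of at most $m_\sigma$ elements of $\sigma^\perp\cap\ZZ^n$ supports such a polynomial.}
For $\eta\in\Gamma$ let $Z_\eta$ be the tail of elements of weight greater than $\eta$. We have $B_\sigma\subseteq Z_0$, and on the chart of $\hat\sigma$ all characters in $J_{Z_0}$ have positive weight. Hence $Q_{\{0\},Z_0}=\cO_{X_\sigma}$. We may take $W_{\{0\}}=\cO_{X_0}$, and then $K_{\{0\},Z_0}$ is the ideal sheaf of $X_\sigma$, which is positive. Thus $\theta_{Z_0}(\{0\})=m_\sigma$. By translation, $\theta_{Z_\eta}(\{u\})=m_\sigma$ for every $u$ of weight $\eta$. By \eqref{e:rank}, any set of at most $m_\sigma$ elements of weight $\eta$ is therefore independent for $r_{Z_\eta}$.

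Suppose that $h\in I$, $h(w)=0$, and $\inn_w(h)$ is supported in $A$. Choose $0<\eta\in\Gamma$ less than the value at $w$ of every other term of $h$. For $a\in\supp(\inn_w(h))$ we have $h_a=-a\cdot w\in\Gamma$ and $(a,h_a+\eta)\in\cl_{Z_\eta}(U(h\setminus a))$. So there is a circuit of $r_{Z_\eta}$ consisting of elements of $A\times\Gamma$ of weight at most $\eta$.

Let $\eta'\in\Gamma$ be the least weight in this circuit. Since $Z_{\eta'}\supseteq Z_\eta$, and the elements of greater weight are loops for $r_{Z_{\eta'}}$, the elements of weight $\eta'$ in the circuit are dependent for $r_{Z_{\eta'}}$. There are at most $|A|\le m_\sigma$ of them, a contradiction.

Step 3 with $A=\{0\}$ shows that $w\in V(I)$. As $V(I)$ is closed, Step 1 gives $V(I)=|\Pi|$. Steps 2 and 3 show that the multiplicity along $\sigma$ is $m_\sigma$.
\end{proof}

\begin{remark}\label{r:linear}
When $\Pi$ is a Bergman fan, the ideal $I$ need not contain the linear polynomials given by the circuits of the matroid. It is asserted in \cite[Proposition 5.7]{DR} that a saturated homogeneous tropical ideal whose variety is a Bergman fan with weights one must contain them. That statement needs a further hypothesis. For example, take the tropicalization, for the trivial valuation on $\mathbb C$, of
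\[
\langle x+y+z\rangle\cap\langle x-y,\,y-z\rangle .
\]
It is homogeneous and saturated with respect to $xyz$. The second component tropicalizes into the lineality space, so the variety is the Bergman fan of $U_{2,3}$ with weights one. Yet the ideal contains no linear polynomial.

Obstructions that come from products or symmetric powers of matroids, as in \cite{DR,And}, constrain ideals that do contain these linear polynomials. We do not use the equivalence between varieties and symmetric powers stated in \cite{And}, and we do not claim that rank three matroids have symmetric powers.
\end{remark}

\section{Modifications}\label{s:modifications}

In this section we prove Theorem~\ref{t:iff}. Let $\Sigma\subset\RR^n$ be a two-dimensional balanced fan. Let $\varphi$ be an integral conewise linear function on a unimodular subdivision, with $\dv(\varphi)\ge0$. The \emph{modification} of $\Sigma$ along $\varphi$ is the following balanced fan in $\RR^{n+1}$. It consists of the graph of $\varphi$, with the weights of $\Sigma$, and of the cones spanned by $(\mathbf n_e,\varphi_e)$ and $-\mathbf e_{n+1}$, with weight $\dv(\varphi)_e$ when this is positive.

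The pullback of a function $\psi$ to the modification has the same divisor as $\psi$ on the old rays, and has divisor $q(\varphi,\psi)$ on the new ray. It vanishes on the new ray, so pullback preserves $q$. Every conewise linear function on the modification is a pullback plus a linear function, so modifications of Hodge fans are Hodge. A balanced weighting of the modification restricts to one of $\Sigma$, which determines it. So modifications of irreducible fans are irreducible.

The following lemma is an analogue for tropical ideals of an obstruction that Yu \cite{Yu} found for tropicalizations of varieties. Its proof counts the values of a valuation, as in the theory of Newton--Okounkov bodies.

\begin{lemma}\label{l:obstruction}
Let $\Sigma$ be an irreducible two-dimensional fan on each of whose facets either $x_1=x_2=0$ or $x_3=x_4=0$. Suppose that both projections $(x_1,x_2)$ and $(x_3,x_4)$ have two-dimensional image. Then $|\Sigma|$ is not the variety of a tropical ideal.
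\end{lemma}

\begin{proof}
Suppose $V(I)=|\Sigma|$. Replacing $I$ by $\inn_0(I)$, we may assume that $I$ has Boolean coefficients \cite[Proposition 6.4]{MR22}. The supports of its elements are then the finite unions of circuits of a translation-invariant matroid on $\ZZ^n$, with rank function $r$. Choose $w\in|\Sigma|$ with $w_1,w_2$ rationally independent.

For finite $A$ let $r_t(A)$ be the rank of $A$ after contracting $\{a:a\cdot w\ge t\}$. This is nondecreasing in $t$ and vanishes for $t\ll0$. The limit $r'$ as $t\to\infty$ is a translation-invariant quotient of $r$, so it defines a tropical ideal $I'\supseteq I$. No exponent lies in the $r'$-closure of exponents of greater $w$-weight, since the same would then hold for $r$. Thus $w\in V(I')\subseteq|\Sigma|$.

As $w$ lies on no rational line, the rational fan $V(I')$ has dimension two. Its two-dimensional part is balanced by \cite[Theorems 4.3 and 6.6]{MR22}, so irreducibility gives $V(I')=|\Sigma|$. In particular $I'$ contains no polynomial in $x_3,x_4$ other than $\infty$. A square $Q$ of $l^2$ lattice points in these two coordinates therefore has $r'(Q)=l^2$.

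Let $j_t(A)$ be the jump of the function $t\mapsto r_t(A)$ at $t$, so that $\sum_tj_t(A)=r'(A)\le r(A)$. We have $j_{t+a\cdot w}(A+a)=j_t(A)$. Also $j_t(A)$ is nondecreasing in $A$, because $r_{t-\epsilon}$ is a quotient of $r_{t+\epsilon}$.

By the projection theorem \cite[Theorem 4.7]{MR22}, $I$ contains a polynomial other than $\infty$ in $x_i,x_{i'}$ for each $i\in\{1,2\}$ and $i'\in\{3,4\}$. Let $c\ge1$ be an integer bounding the widths of their supports in each coordinate. Take $Q=\{0,\dots,l-1\}^2$ and consider the box $Q_N=Q+\{0,\dots,N\}\mathbf e_i$, ordered lexicographically by $(a_3,a_4,a_i)$. Translates of these polynomials show that every element with $\max(a_3,a_4)\ge c$ and $c\le a_i\le N-c$ lies in the closure of smaller elements of the box. Hence
\[
r(Q_N)\le c^2(N+1)+2cl^2 .
\]

On the other hand, $j_{t+pw_i}(Q_N)\ge j_t(Q)$ for $p=0,\dots,N$. Letting $N\to\infty$, we see that every $j_t(Q)$ is at most $c^2$, and that the $t$ with $j_t(Q)>0$ lie in at most $c^2$ cosets of $\ZZ w_i$. A coset of $\ZZ w_1$ meets a coset of $\ZZ w_2$ in at most one point. So $l^2=r'(Q)\le c^6$ for all $l$, a contradiction.
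\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:iff}]
Modifications of Hodge fans are Hodge, so (1) implies (2) by Theorem~\ref{t:main}. Clearly (2) implies (3). We assume that $\Sigma$ is not Hodge and show that (3) fails.

By irreducibility, the graph formed by the rays and facets of $\Sigma$ is connected. By the Perron--Frobenius theorem the top eigenvector of $(q_{ee'})$ is positive. An eigenvector $\xi$ for the second eigenvalue therefore takes both signs. That eigenvalue is positive, so $\dv(\xi)_e$ has the sign of $\xi_e$ whenever $\xi_e\ne0$. After perturbing the nonzero entries and scaling, we may assume that $\xi$ is integral and still has these two properties.

Subdivide $\Sigma$ unimodularly so that $\varphi=\max(\xi,0)$ and $\psi=\max(-\xi,0)$ are conewise linear. On a ray where $\xi>0$ we have $\dv(\varphi)=\dv(\xi)\ge0$ and $\dv(\psi)=0$, and symmetrically where $\xi<0$. On a ray where $\xi=0$ both divisors are nonnegative. Thus both divisors are effective, each function vanishes on the support of the divisor of the other, and
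\[
q(\varphi,\varphi)>0,\qquad q(\psi,\psi)>0,\qquad q(\varphi,\psi)=0 .
\]

Modify successively along the pullbacks of $\varphi,\varphi,\psi,\psi$, and call the new coordinates $x_1,x_2,x_3,x_4$. The result is an irreducible fan with the following facets:
\begin{enumerate}
\item the facets of the graph of $(\varphi,\varphi,\psi,\psi)$;
\item cones joining $-\mathbf e_1$ or $-\mathbf e_2$ to the lift of a ray of $\dv(\varphi)$;
\item cones joining $-\mathbf e_3$ or $-\mathbf e_4$ to the lift of a ray of $\dv(\psi)$;
\item the cone spanned by $-\mathbf e_1,-\mathbf e_2$, and the cone spanned by $-\mathbf e_3,-\mathbf e_4$.
\end{enumerate}
On each of these either $x_1=x_2=0$ or $x_3=x_4=0$, and the last two cones show that both projections have two-dimensional image. By Lemma~\ref{l:obstruction}, the support of this fan is not the variety of a tropical ideal.
\end{proof}

\end{document}
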